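\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\n}{\mathrm n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\UNIF}{\operatorname{UNIF}(\delta)}
\newcommand{\SLEk}[1]{{$\operatorname{SLE}_{#1}$}}

\title[FK-Ising interfaces on maximal s-embeddings]
{A Stopping-Time Proof of Conformal Invariance for FK-Ising Interfaces on
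Maximal S-Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Park's theorem that FK-Ising interfaces converge to
\SLEk{16/3} on s-embeddings which approximate a maximal surface in $\R^{2,1}$.
Stopping the interface as it approaches a point shows that the fermionic
observable at distance $d$ from the boundary is at most a constant times
$d^{-1/2}$ times a hitting probability. By crossing estimates, its square is
then integrable up to the boundary, and this identifies the scaling limit. No
discrete Laplacian is used, and the discrete surfaces may converge at an
arbitrarily slow rate.
\end{abstract}

\maketitle

\section{Introduction}

The convergence of critical \emph{FK-Ising} interfaces to the
\emph{Schramm-Loewner Evolution} \SLEk{16/3}
\cite{smirnov,sle-convergence} rests on Smirnov's fermionic observable $F$ and
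on a discrete primitive $H$ of its square. The function $H$ equals $0$ on the
free boundary arc and $1$ on the wired one. The central analytic task is to show
that its scaling limit has the same boundary values. This must be done in
arbitrarily rough domains, since the interface itself becomes part of the
boundary. On the square lattice and on isoradial graphs, one compares $H$ with
discrete harmonic functions \cite{smirnov,chelkak-smirnov}.

That comparison is unavailable on Chelkak's \emph{s-embeddings} \cite{chelkak},
which realise a weighted planar graph as a discrete surface in the Minkowski
space $\R^{2,1}$. For surfaces within $O(\delta)$ of a horizontal plane, where
$\delta$ is the mesh size, Chelkak replaced it by a quantitative bound on the
Laplacian of a mollification of $H$. Mahfouf obtained further convergence results
in smooth domains \cite[Chapter 6]{mahfouf-thesis}. Park \cite{park} then proved
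convergence to \SLEk{16/3} for surfaces within $O(\delta)$ of a \emph{maximal}
one, by carrying out Chelkak's estimate for the Laplace-Beltrami operator in
Lorentz frames which vary from point to point. See
\cite{mahfouf-qc,chelkak-wei} for later work on correlations and on crossing
estimates in this setting.

Here we show that the Laplacian estimate can be dispensed with. Let $\gamma$ be
the interface and let $c$ be at distance $d$ from the boundary. Two bounds on the
observable are well known: $|F(c)|\le Cd^{-1/2}$ by interior regularity, and
$|F(c)|\le C\delta^{-1/2}\,\PP[c\in\gamma]$ by definition. The first gives
$|\nabla H|\le C/d$, which just fails to be integrable. However, it also holds in
the domain slit by $\gamma$, and $F$ is a martingale. Stopping $\gamma$ when it
comes near $c$ therefore yields
\begin{equation}\label{eq:idea}
|F(c)|\le C\,d^{-1/2}\;\PP\bigl[\gamma\text{ meets }B(c,d)\bigr].
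\end{equation}
Crossing estimates bound this probability by $Cd^{\eta}$ for some $\eta>0$. Hence
$|\nabla H|\le Cd^{2\eta-1}$, and the boundary values are obtained by integrating
along a segment.

The closest precedent is \cite[Section 4.3]{chelkak}, also used in \cite{park},
where the second of the two bounds is combined with crossing estimates in a layer
of width $\delta^{1-\eta}$ along the boundary. Inequality \eqref{eq:idea}, which
we have not seen elsewhere, makes that idea work at all distances. It replaces
the mollification, the s-Laplacian and its positivity, the changes of Lorentz
frame and the eight-step error analysis of \cite[Section 2.3]{park}. The results
we quote are all inputs to \cite{park} as well: the basic properties and interior
regularity of $F$ \cite{chelkak}, Mahfouf's annulus estimate \cite{mahfouf}, and
the precompactness theory of \cite{kemppainen-smirnov}.

\subsection{The FK-Ising model on an s-embedding}\label{subsec:model}

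A proper \emph{s-embedding} $\cS$ of a planar graph with primal vertices
$G^\bullet$ and dual vertices $G^\circ$ is a tiling by tangential quadrilaterals
$e=(v_0^\bullet v_0^\circ v_1^\bullet v_1^\circ)$, or \emph{quads}, one for each
edge. We identify vertices with their positions and quads with their incentres.
The sides $c=(c^\bullet c^\circ)$ of the quads are the \emph{medial edges}. We
identify them with their midpoints, and write
$c^\bullet-c^\circ=\ell_c\,\n(c)$ with $\ell_c>0$ and $|\n(c)|=1$. The rule
$\cQ(c^\bullet)-\cQ(c^\circ)=\ell_c$ defines, up to an additive constant, the
lift $(\cS,\cQ)$ of the tiling to $\R^{2,1}$.

The FK-Ising measure gives a set $\mathsf P$ of open primal edges a probability
proportional to
\[
2^{\#\operatorname{clusters}(\mathsf P)}\prod_{e\in\mathsf P}\frac{1-x_e}{x_e},
\qquad\text{where}\quad x_e=\tan\frac{\theta_e}2,\quad
\tan^2\theta_e=
\frac{|v_0^\bullet-e|\,|v_1^\bullet-e|}{|v_0^\circ-e|\,|v_1^\circ-e|}.
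\]
A dual edge is open when the corresponding primal edge is closed. We use duality,
monotonicity and the domain Markov property freely; see \cite{grimmett}.

We draw primal and dual edges through the incentres, so that they cut each quad
into four \emph{triangles}. A \emph{Dobrushin domain} $(D,a,b)$ is a simply
connected domain bounded, in counterclockwise order, by a medial edge $a$, a dual
path, a medial edge $b$ and a primal path. Slits are allowed, and both paths are
declared open. The points $a,b$ divide the boundary, viewed as a circle of prime
ends, into two closed arcs: the \emph{free} arc $(ab)$ and the \emph{wired} arc
$(ba)$. We write $\PP_D$ for the resulting measure. The \emph{interface} $\gamma$
separates the primal cluster of the wired arc from the dual cluster of the free
arc. It is drawn as a simple curve which crosses medial edges
$a=c_0,c_1,\dots,c_N=b$ at right angles.

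Fix a bounded simply connected domain $\Omega$ and s-embeddings
$(\cS^\delta,\cQ^\delta)$, $\delta\downarrow0$, subject to the following
condition, with a constant $C_0$ independent of $\delta$.
\begin{enumerate}[leftmargin=6em]
\item[$\UNIF$:] $C_0^{-1}\delta\le\ell_c\le C_0\delta$ for every medial edge, and
every angle of every quad is at least $C_0^{-1}$.
\end{enumerate}
All discrete domains lie in $\Omega$ (an excess of $O(\delta)$ would be
harmless). The embeddings are understood to cover a fixed neighbourhood of
$\overline\Omega$. This convention is implicit in \cite{park}, and serves only to
make the estimate of \cite{mahfouf} available around boundary points.

A space-like function $\vartheta:\Omega\to\R$ is \emph{maximal} if its graph
$\Sigma\subset\R^{2,1}$ has zero mean curvature.

\begin{thm}\label{thm:interface}
Assume $\UNIF$, and assume that $\cQ^\delta-\vartheta\circ\cS^\delta\to0$
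uniformly on compact subsets of $\Omega$, where $\vartheta$ is maximal. If
Dobrushin domains $(\Omega^\delta,a^\delta,b^\delta)$ tend to $(\Omega,a,b)$ in
the Carath\'eodory sense, then their interfaces converge in law to \SLEk{16/3} on
$\Sigma$ from $a$ to $b$.
\end{thm}

This contains \cite[Theorem 1.1]{park}, which assumes in addition that
$|\cQ^\delta-\vartheta\circ\cS^\delta|=O(\delta)$ throughout $\Omega$ and that
$\vartheta$ has bounded second derivatives.

\subsection{SLE on the surface and the martingale observable}
\label{subsec:framework}

Carath\'eodory convergence $(D^\delta,a^\delta,b^\delta)\to(D,a,b)$ means that
there are conformal maps $\varphi^\delta,\varphi$ from the unit disc $\mathbb D$
onto $D^\delta,D$, sending $-1$ and $1$ to the marked prime ends, such that
$\varphi^\delta\to\varphi$ locally uniformly.

Under $\UNIF$, any limit $\vartheta$ of $\cQ^\delta$ satisfies
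$\sup|\nabla\vartheta|<1$ (see \cite[(1.12)]{chelkak} and the discussion there).
The metric $|dz|^2-d\vartheta^2$ of $\Sigma$ thus has a Beltrami coefficient of
norm less than $1$. Extend this coefficient by zero and solve the Beltrami
equation \cite{ahlfors}. We obtain a quasiconformal homeomorphism
$\chi:\C\to\C$ such that $\zeta=\chi(z)$ is a smooth isothermal coordinate on
$\Omega$. The map $\chi$ preserves prime ends. It also preserves Carath\'eodory
convergence, because normalised quasiconformal self-maps of $\mathbb D$ with
bounded dilatation are equicontinuous on $\overline{\mathbb D}$.

In the upper half-plane $\mathbb H$, \SLEk{16/3} is the curve which generates the
Loewner chain
\[
\partial_tg_t(w)=\frac2{g_t(w)-W_t},\qquad g_0(w)=w,
\]
when $W$ is $\sqrt{16/3}$ times a standard Brownian motion. On $\Sigma$, it is
the pull-back of this curve by $\psi\circ\chi$, where $\psi$ maps
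$\chi(\Omega)$ conformally onto $\mathbb H$ and the marked points to $0,\infty$.
Theorem \ref{thm:interface} is meant in the sense of \cite{kemppainen-smirnov}.
That is, with the analogous maps $\psi^\delta\to\psi$, the curves
$\psi^\delta\circ\chi(\gamma^\delta)$ converge in law, uniformly in the spherical
metric up to reparametrisation, together with their driving functions. For the
resulting convergence in the domain itself, see
\cite[Corollary 1.8]{kemppainen-smirnov} and \cite{karrila}.

Smirnov's \emph{observable} in a Dobrushin domain $(D,a,b)$ is
\begin{equation}\label{eq:F}
F_D(c)=\ell_c^{-1/2}\,\n(b)^{-1/2}\;
\E_D\Bigl[\mathbf 1_{c\in\gamma}\,e^{\frac i2\operatorname{wind}(c,b)}\Bigr]
\ \in\ \n(c)^{-1/2}\R,
\end{equation}
where $\operatorname{wind}(c,b)$ is the total rotation of $\gamma$ between $c$
and $b$. Its global sign depends on the choice of $\n(b)^{1/2}$. Its continuum
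counterpart $f_D$ is given by the explicit formula \eqref{eq:f} below.

\begin{thm}\label{thm:observable}
Let the embeddings be as in Theorem \ref{thm:interface}, and let Dobrushin
domains $(D^\delta,a^\delta,b^\delta)$ tend to $(D,a,b)$ in the Carath\'eodory
sense, with $D\subset\Omega$. Then, for a suitable choice of global signs,
\[
F_{D^\delta}(c)=\Proj_{\n(c)^{-1/2}\R}f_D(c)+o(1)
\]
uniformly on compact subsets of $D$, where $\Proj$ denotes orthogonal projection.
\end{thm}

\subsection{Outline}

Section \ref{subsec:continuum} describes the continuum observable. Section
\ref{subsec:discrete} states the known properties of $F_D$ and reduces Theorem
\ref{thm:observable} to a boundary estimate, Proposition \ref{prop:boundary}. The
new argument is the proof of this estimate in Section \ref{subsec:boundary}.
Section \ref{subsec:sle} contains the usual deduction of Theorem
\ref{thm:interface}. Constants $C$ may change from line to line. They depend only
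on $C_0$, on $\Omega$ and on its neighbourhood covered by the embeddings.

\section{Scaling Limit of the Martingale Observable}

\subsection{Maximal surfaces and the continuum observable}
\label{subsec:continuum}

Regard $z=\chi^{-1}(\zeta)$ and $\vartheta$ as functions of
$\zeta\in\chi(\Omega)$. They are harmonic because $\Sigma$ is maximal. Since
$\zeta$ is isothermal and preserves orientation,
$(\partial_\zeta\vartheta)^2=\partial_\zeta z\cdot\partial_\zeta\bar z$ and
$|\partial_\zeta z|>|\partial_\zeta\bar z|$. Thus $p=(\partial_\zeta z)^{1/2}$
and $q=\partial_\zeta\vartheta/p$ are holomorphic, $|q|<|p|$, and
\begin{equation}\label{eq:pq}
dz=p^2\,d\zeta+\bar q^2\,d\bar\zeta,\qquad
d\vartheta=pq\,d\zeta+\bar p\bar q\,d\bar\zeta .
\end{equation}
Given $(D,a,b)$ with $D\subset\Omega$, let $\Phi$ map $\chi(D)$ conformally onto
the strip $\R\times(0,1)$, taking $(ab)$ to the lower side and $(ba)$ to the
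upper side. Define, up to a global sign,
\begin{equation}\label{eq:f}
f_D=\frac{\bar p\,\phi_D-q\,\bar\phi_D}{|p|^2-|q|^2},\qquad
\text{where }\phi_D=\sqrt{-2i\,\Phi'}.
\end{equation}
Equivalently, $pf_D+q\bar f_D=\phi_D$. Up to the normalising factor $1-i$, this
is the limit in \cite[Theorem 1.2]{park}. The next computation comes from
\cite[Section 2.7]{chelkak}.

\begin{lemma}\label{lem:harmonic}
Let $f:D\to\C$ be continuous, and suppose that the form
$f\,dz+\bar f\,d\vartheta$ is closed. Let $h:D\to\R$ satisfy
$dh=\frac12\bigl(\Re(f^2dz)+|f|^2d\vartheta\bigr)$. Then $h$ is harmonic in
$\zeta$. If moreover $h=\Im\Phi$, then $f=\pm f_D$.
\end{lemma}

\begin{proof}
Put $\phi=pf+q\bar f$. By \eqref{eq:pq},
\[
f\,dz+\bar f\,d\vartheta=p\phi\,d\zeta+\bar q\bar\phi\,d\bar\zeta,
\qquad dh=\tfrac12\Re(\phi^2d\zeta).
\]
Closedness says that the distribution $T=\partial_{\bar\zeta}\phi$ satisfies
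$pT=\bar q\,\overline T$. Together with the conjugate equation, this gives
$(|p|^2-|q|^2)T=0$. Hence $\phi$ is holomorphic by Weyl's lemma, and $h$ is
harmonic. If $h=\Im\Phi$, then $\phi^2=-2i\Phi'$.
\end{proof}

\subsection{The discrete observable and its subsequential limits}
\label{subsec:discrete}

We quote the following facts from \cite{chelkak}. Part (i) is Proposition 2.5
and Corollary 2.6 there. Part (ii) is (2.18), Proposition 2.11 and Corollary
2.12. Part (iii), a purely interior estimate, is (2.23) and Theorem 2.17, applied
with the bound in (ii).

\begin{proposition}[\cite{chelkak}]\label{prop:known}
Under $\UNIF$ there are $C,L,\beta>0$ such that the following hold in every
Dobrushin domain $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each quad $e$ of $D$ carries a unique value $F_D(e)\in\C$ such that, for
all four of its sides $c$,
\[
F_D(c)=\Proj_{\n(c)^{-1/2}\R}F_D(e)
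=\tfrac12\bigl(F_D(e)+\overline{\n(c)F_D(e)}\bigr).
\]
\item There is a function $H_D$ on the primal and dual vertices, with values in
$[0,1]$, equal to $0$ on the free arc and to $1$ on the wired arc, such that
\begin{equation}\label{eq:H}
H_D(c^\bullet)-H_D(c^\circ)=\ell_c\,|F_D(c)|^2 .
\end{equation}
\item If $B(u,2r)\subset D$ and $r\ge L\delta$, then for all quads
$e,e'\in B(u,r)$,
\[
|F_D(e)|\le Cr^{-1/2},\qquad
|F_D(e)-F_D(e')|\le Cr^{-1/2-\beta}|e-e'|^\beta .
\]
\end{enumerate}
\end{proposition}

For $u\in D$, put $d(u)=\dist(u,\partial D)$. Let $R^\bullet(u)$ be the infimum
of the diameters of paths in $D$ from $u$ to the wired arc, and define
$R^\circ(u)$ in the same way for the free arc. Our main estimate involves neither
$\vartheta$ nor any regularity of $\partial D$.

\begin{proposition}\label{prop:boundary}
Under $\UNIF$ there are $C,\eta>0$ such that, for every Dobrushin domain $D$ and
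every interior vertex $v$ of $D$,
\[
H_D(v)\le C\Bigl(\frac{d(v)}{R^\bullet(v)}\Bigr)^{2\eta},\qquad
1-H_D(v)\le C\Bigl(\frac{d(v)}{R^\circ(v)}\Bigr)^{2\eta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:observable}, given Proposition
\ref{prop:boundary}]
By Proposition \ref{prop:known} and the Arzel\`a-Ascoli theorem, every sequence
$\delta\downarrow0$ has a subsequence along which $F_{D^\delta}$ (on quads) and
$H_{D^\delta}$ converge locally uniformly to continuous functions $f$ and $h$ on
$D$, with $0\le h\le1$. It suffices to show that $f=\pm f_D$.

By (i) and \eqref{eq:H}, the increments along a side $c$ of a quad $e$ satisfy
\[
2F(c)\,d\cS=F(e)\,d\cS+\overline{F(e)}\,d\cQ,\qquad
dH=\tfrac12\bigl(\Re(F(e)^2d\cS)+|F(e)|^2d\cQ\bigr).
\]
The first expression sums to zero around each quad, and so around each closed
lattice path. Approximate a polygonal path in $D$ by lattice paths of bounded
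length. Along them, $(\cS^\delta,\cQ^\delta)$ has uniformly bounded variation and
converges uniformly to $(z,\vartheta)$, so the sums converge to the corresponding
integrals. Thus $f$ and $h$ satisfy the hypotheses of Lemma \ref{lem:harmonic},
and $h$ is harmonic in $\zeta$.

To find the boundary values of $h$, take $\varphi^\delta\to\varphi$ as in Section
\ref{subsec:framework}. The wired arcs correspond to the upper half of the unit
circle. Fix $\varepsilon>0$ and $w\in\mathbb D$ with $\Im w<-\varepsilon$, and
choose vertices $v^\delta\to\varphi(w)$. For small $\delta$, any path from
$v^\delta$ to the wired arc has a preimage under $\varphi^\delta$ of diameter at
least $\varepsilon$. Its harmonic measure seen from $\varphi^\delta(0)$ is
therefore bounded below in terms of $\varepsilon$. By Beurling's estimate, so is
its diameter: $R^\bullet(v^\delta)\ge R_\varepsilon$, with $R_\varepsilon>0$
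independent of $w$ and $\delta$. Proposition \ref{prop:boundary} gives, in the
limit,
\[
h(\varphi(w))\le
C\bigl(\dist(\varphi(w),\partial D)/R_\varepsilon\bigr)^{2\eta}
\qquad\text{whenever }\Im w<-\varepsilon .
\]
The right-hand side tends to $0$ as $|w|\to1$. So $h$ tends to $0$ at every prime
end in the interior of $(ab)$, and likewise to $1$ in the interior of $(ba)$. A
bounded harmonic function is determined by these data. Hence $h=\Im\Phi$, and
$f=\pm f_D$ by Lemma \ref{lem:harmonic}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}\label{subsec:boundary}

Under $\UNIF$, all triangles have sides comparable to $\delta$ and angles bounded
below. In particular, $d\ge\delta/C$ at interior vertices of $D$ and at its
medial edges other than $a$ and $b$. Below, $K$ denotes a sufficiently large
constant.

We first recall the martingale property. Follow $\gamma$ up to $c_n$, and attach
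the open primal and dual edges discovered on the way to the wired and free arcs.
The part of $D$ which remains between $c_n$ and $b$ is a Dobrushin domain
$(D_n,c_n,b)$, whose boundary lies in the union of $\partial D$ and the quads
already visited. By the domain Markov property, the rest of $\gamma$ is
conditionally distributed as the interface of $D_n$. The winding in \eqref{eq:F}
involves only the part of $\gamma$ after $c$. So, if
$c\notin\{c_0,\dots,c_n\}$, conditioning the expectation in \eqref{eq:F} on
$c_0,\dots,c_n$ turns $F_D(c)$ into $F_{D_n}(c)$, which we set to be $0$ when
$c\notin D_n$.

\subsubsection*{Step 1}
For every medial edge $c\ne a,b$ of $D$,
\begin{equation}\label{eq:stopping}
|F_D(c)|\le C\,d(c)^{-1/2}\;\PP_D\bigl[\gamma\text{ meets }B(c,d(c))\bigr].
\end{equation}

\begin{proof}
Write $d=d(c)$. If $d\le K\delta$, use
$|F_D(c)|\le\ell_c^{-1/2}\,\PP_D[c\in\gamma]$. Otherwise, let $\tau$ be the first
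$n$ with $c_n\in B(c,d/2)$, and put $\tau=\infty$ if there is none. The interface
can visit $c$ only after time $\tau$, so
\[
F_D(c)=\E_D\bigl[\mathbf 1_{\tau<\infty}\,F_{D_\tau}(c)\bigr].
\]
The quads visited up to time $\tau$ have diameter $O(\delta)$, and so they miss
$B(c,d/4)$. This disc is therefore either disjoint from $D_\tau$ or contained in
it. In the first case $F_{D_\tau}(c)=0$. In the second, Proposition
\ref{prop:known}, applied in $D_\tau$ with $r=d/8$, gives
$|F_{D_\tau}(c)|\le Cd^{-1/2}$. Hence
$|F_D(c)|\le Cd^{-1/2}\,\PP_D[\tau<\infty]$.
\end{proof}

The second step is a standard consequence of crossing estimates. We use
\cite[Theorem 1.2]{mahfouf}, which under $\UNIF$ reads as follows. \emph{There
are $L_0,p_0>0$ such that, if $s\ge L_0\delta$ and the embedding covers
$u+[-20s,20s]^2$, then the FK-Ising model with free boundary conditions in
$u+([-3s,3s]^2\setminus(-s,s)^2)$ has an open circuit around the inner square
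with probability at least $p_0$. The same is true of the dual model.}

Say that a subset of $D$ \emph{touches} an arc if it contains a path ending on
that arc, and call it \emph{one-sided} if it does not touch both arcs.

\subsubsection*{Step 2}
There is $\eta>0$ such that, for every annulus $A=\{r<|z-u|<R\}$,
\begin{equation}\label{eq:crossing}
\PP_D\bigl[\gamma\text{ crosses $A$ within a one-sided component of }D\cap A\bigr]
\le C\Bigl(\frac{r+\delta}R\Bigr)^{\eta}.
\end{equation}

\begin{proof}
We may assume that $R\ge K(r+\delta)$ and that $\overline D$ meets both boundary
circles. As $\Omega$ is bounded, after decreasing $R$ by a constant factor we may
also assume that the embedding covers $B(u,100R)$. By duality, it is enough to
treat the union $V$ of the components which do not touch the wired arc.

Let $E$ be the set of edges whose quads have their interiors in $V$. If $\gamma$
crosses $A$ within $V$, then the open path along its primal side crosses $A$, up
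to $O(\delta)$ at each end, using only edges of $E$. Condition on the edges
outside $E$. At a primal vertex of $V$ farther than $C\delta$ from $\partial A$,
each edge either belongs to $E$ or is closed by the free boundary condition. So
the conditioning can wire together only vertices near $\partial A$. By
monotonicity, the configuration on $E$ is dominated by the FK-Ising model in the
whole of $A$ with wired boundary conditions. At the cost of a factor $2$, we may
wire the two boundary circles separately.

Now $A$ contains at least $C^{-1}\log\frac R{r+\delta}$ disjoint concentric
square annuli to which the quoted theorem applies. Whatever the configuration
outside it, each one contains a dual circuit with probability at least $p_0$. Any
such circuit blocks the open path, and \eqref{eq:crossing} follows.
\end{proof}

\subsubsection*{Step 3}
For every interior vertex $v$, we have $H_D(v)\le C(d(v)/R^\bullet(v))^{2\eta}$.

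\begin{proof}
Let $c\ne a,b$ be a medial edge with $d(c)<R^\bullet(c)/3$. The component of
$D\cap B(c,R^\bullet(c)/3)$ which contains $c$ does not touch the wired arc. To
get from $a$ to $B(c,d(c))$, the interface must cross the annulus
$\{d(c)<|z-c|<R^\bullet(c)/3\}$ inside this component. Steps 1 and 2 thus give
\begin{equation}\label{eq:gradient}
|F_D(c)|^2\le\frac C{d(c)}\Bigl(\frac{d(c)}{R^\bullet(c)}\Bigr)^{2\eta}.
\end{equation}

Put $R=R^\bullet(v)$. Since $H_D\le1$, we may assume that $R\ge Kd(v)$. Let $u$
be a point of $\partial D$ nearest to $v$, and let $\Gamma$ be the set of medial
edges of the closed triangles which meet the segment $[v,u)$. As $K$ is large,
$u$ lies on a dual edge of the free arc, and each $c\in\Gamma$ satisfies
$c\ne a,b$ and $R^\bullet(c)\ge R/2>3d(c)$. The edges of $\Gamma$ connect $v$ to
a vertex of the free arc, where $H_D=0$.

Every point $w\in[v,u)$ has $d(w)=|w-u|$. Consequently $d(c)$ is comparable to
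$\delta+|c-u|$ for $c\in\Gamma$. For each $j\ge1$, only boundedly many
$c\in\Gamma$ satisfy $(j-1)\delta\le|c-u|<j\delta$. By \eqref{eq:H} and
\eqref{eq:gradient},
\[
H_D(v)\le\sum_{c\in\Gamma}\ell_c|F_D(c)|^2
\le C\sum_{1\le j\le Cd(v)/\delta}\frac1j\Bigl(\frac{j\delta}R\Bigr)^{2\eta}
\le C\Bigl(\frac{d(v)}R\Bigr)^{2\eta}.\qedhere
\]
\end{proof}

Steps 1 and 2 are symmetric in the two arcs, so the same summation bounds
$1-H_D(v)$. This proves Proposition \ref{prop:boundary}, and with it Theorem
\ref{thm:observable}.

\subsection{Proof of Theorem \ref{thm:interface}}\label{subsec:sle}

The passage from the observable to the curve is the standard one of
\cite{sle-convergence,kemppainen-smirnov}, which \cite{park} also invokes. We go
through it in order to account for the coordinate $\zeta$.

\subsubsection*{Precompactness}
We use \cite[Theorem 1.5 and Corollary 1.7]{kemppainen-smirnov}. Consider an
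annulus whose inner circle meets the boundary of a marked domain. A crossing of
it is \emph{unforced} if it takes place in a component of the intersection of the
annulus with the domain which does not separate the marked points. Suppose that a
family of random simple curves has the domain Markov property, and that in the
initial and slit domains unforced crossings have probability at most $\frac12$
once the ratio of the radii exceeds a fixed constant. Then the uniformised curves
and their driving functions are tight, and each subsequential limit is a Loewner
curve driven by the limit of the driving functions.

A component which touches both arcs separates the marked points, so unforced
crossings occur in one-sided components. Moreover, since $\chi$ is
quasisymmetric, the preimage of a round annulus of large ratio contains a round
annulus of large ratio which separates its two boundary components. The required
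bound for the curves $\chi(\gamma^\delta)$ therefore follows from
\eqref{eq:crossing}. (As for the square lattice in
\cite[Section 4.1]{kemppainen-smirnov}, bounded local geometry rules out unforced
crossings of annuli of size $O(\delta)$ and large ratio.)

Pass to a subsequence and to a coupling in which the uniformised curves and their
driving functions $W^\delta\to W$ converge almost surely. It remains to identify
$W$.

\subsubsection*{The limiting martingale}
Let $g_t$ be the Loewner chain of $W$, and let $\Omega_t\subset\Omega$ be the
corresponding marked slit domains. Fix $T>0$, put $w=3i\sqrt T$, and let
$u=(\psi\circ\chi)^{-1}(w)$. Let $e^\delta$ be a quad containing $u$, and let
$n_t$ be the first step of $\gamma^\delta$ at which its Loewner time is at least
$t$. Loewner hulls at time $T$ have height at most $2\sqrt T$, so up to step
$n_T$ the interface avoids a fixed disc around $u$. As in Step 1,
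\[
M_n^\delta=F_{\Omega^\delta_n}(e^\delta),\qquad n\le n_T,
\]
is then a martingale, bounded uniformly in $\delta$. Here we use that the value
on a quad is a fixed real-linear function of the values on its sides.

By Beurling's estimate, lattice steps have uniformly vanishing spherical diameter
after uniformisation. Convergence of the driving functions therefore implies that
$\Omega^\delta_n\to\Omega_t$ in the Carath\'eodory sense whenever the Loewner
time of step $n=n(\delta)$ tends to $t\le T$. By Theorem \ref{thm:observable},
$M_n^\delta=\pm f_{\Omega_t}(u)+o(1)$, where we choose the non-vanishing function
$t\mapsto f_{\Omega_t}(u)$ to be continuous.

The sign does not depend on $n$. Indeed, the same asymptotics hold for
$M^\delta_{n-1}$ and for each of the at most two possible outcomes of step $n$.
The former is the average of the latter, with weights bounded below by $\UNIF$,
so for small $\delta$ all their signs agree. Fixing the sign at $n=0$, we obtain
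$M^\delta_{n_t}\to f_{\Omega_t}(u)$. By bounded convergence,
$(f_{\Omega_t}(u))_{t\le T}$ is a martingale in the filtration of $W$.

\subsubsection*{The driving function}
The strip map of $\Omega_t$ is $\Phi_t=\frac1\pi\log(g_t\circ\psi-W_t)$. The
coefficients in the relation $pf_{\Omega_t}+q\bar f_{\Omega_t}=\phi_{\Omega_t}$
do not depend on $t$, so
\[
M_t=\bigl(g_t'(w)/Z_t\bigr)^{1/2},\qquad\text{where }Z_t=g_t(w)-W_t,
\]
is a continuous non-vanishing martingale on $[0,T]$. Hence
$W_t=g_t(w)-g_t'(w)M_t^{-2}$ is a continuous semimartingale. Let $Y$ be its
finite-variation part. It\^o's formula gives
\[
\frac{dM_t}{M_t}=\frac{dW_t}{2Z_t}
+\frac{\frac38\,d\langle W\rangle_t-2\,dt}{Z_t^2},
\qquad\text{so that}\qquad
\tfrac12Z_t\,dY_t+\tfrac38\,d\langle W\rangle_t-2\,dt=0 .
\]
Since $\Im Z_t>0$, the imaginary part of the last equation shows that $dY=0$. The
real part then gives $\langle W\rangle_t=\frac{16}3t$. As $T$ is arbitrary,
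L\'evy's characterisation shows that $W$ is $\sqrt{16/3}$ times a standard
Brownian motion. Every subsequential limit is thus \SLEk{16/3}, which proves
Theorem \ref{thm:interface}.\qed

\end{document}
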